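\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{cit}[theorem]{Citation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Field}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Ch}{Ch}
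\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}

\begin{document}

\title[Sphericity of random subcomplexes of buildings]{The sphericity threshold for random subcomplexes of finite buildings, and fibering of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every induced subcomplex of a sufficiently thick finite building is homotopy equivalent to a non-trivial wedge of top-dimensional spheres, as conjectured by Schesler and Zaremsky.
We also determine how much thickness this takes.
For irreducible, uniformly thick buildings of growing dimension, the transition occurs when the thickness is asymptotic to the binary logarithm of the number of vertices.
It follows that if a finite $d$-dimensional building has thickness at least $C(d+1)^2\log(2d+2)$, with $C$ an absolute constant, then the commutator subgroup of the associated right-angled Coxeter group maps onto $\Z$ with kernel of type $\F_d$ but not $\FP_{d+1}$.
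The main tool is a sampling inequality for subspaces indexed by the simplices of a complex.
\end{abstract}

\maketitle

\section*{Introduction}

A group is of \emph{type $\F_m$} if some classifying space for it has finite $m$-skeleton, and type $\FP_m$ is the weaker, homological form of this condition.
One says that a group \emph{algebraically $\F_m$-fibers} if it maps onto $\Z$ with kernel of type $\F_m$.
We are interested in this property for the commutator subgroup $W_L'$ of the right-angled Coxeter group (RACG) $W_L$ on a finite flag complex $L$.
The group $W_L$ is generated by one involution for each vertex of $L$, subject to the relations that adjacent vertices commute, and $W_L'$ has finite index in it.

Extending a combinatorial game of Jankiewicz--Norin--Wise \cite{JNW21}, Schesler and Zaremsky \cite{SZ23} showed that $W_L'$ algebraically $\F_m$-fibers once a large enough proportion of the induced subcomplexes of $L$ are $(m-1)$-connected.
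This led them to study random induced subcomplexes of finite buildings.

\begin{definition*}
A complex is \emph{$d$-spherical} if it has dimension $d$ and the homotopy type of a wedge of at least one $d$-sphere.
A \emph{pencil} in a building is the set of vertices that extend a given panel to a chamber, and the \emph{thickness} $t$ of the building is the smallest size of a pencil.
In a finite building with $t\ge3$, all pencils through a vertex $v$ have the same size, which we call $t_v$.
The building is \emph{uniformly thick} if $t_v=t$ for all $v$.
\end{definition*}

The main result of \cite{SZ23}, Theorem~8.7 there, concerns the $(k-1)$-dimensional building of type $A_k$ over a large prime field.
It says that most induced subcomplexes are $\lfloor\frac{k-1}{2}\rfloor$-connected.
This is about half of the connectivity one can hope for, and the authors proposed the following.

\begin{conjecture*}[{\cite[Conjectures~8.11 and~10.3]{SZ23}}]
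Fix $d$, and let $\Delta$ run through finite $d$-dimensional buildings with thickness tending to $\infty$.
Then the proportion of induced subcomplexes of $\Delta$ that are $d$-spherical tends to $1$, and eventually $W_\Delta'$ maps onto $\Z$ with kernel of type $\F_d$ but not $\FP_{d+1}$.
\end{conjecture*}

We prove the conjecture in a form that does not require $d$ to be fixed, together with a matching converse for its first part.

\begin{theorem*}[Theorems~\ref{thm:main} and~\ref{thm:lower}]
For every $\eps\in(0,1)$ there is a constant $C$ with the following property.
Let $\Delta$ be a finite building of any type, of any dimension $d\ge1$, and of thickness $t\ge C$.
Let $\varphi$ be the proportion of its induced subcomplexes that are not $d$-spherical.
\begin{enumerate}[(a)]
\item We have $\varphi\le\sum_v 2^{-(1-\eps)t_v}$, where $v$ runs over the vertices of $\Delta$.
\item If $t\ge C(d+1)\log t$ then $\varphi\ge2^{-t-1}$. If in addition $\sum_v2^{-(1+\eps)t_v}\ge1$, then $\varphi\ge1-\eps$.
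\end{enumerate}
\end{theorem*}

For fixed $d$ this gives $\varphi=2^{-(1+o(1))t}$.
For irreducible, uniformly thick buildings of growing dimension, it places the transition from $\varphi\approx1$ to $\varphi\approx0$ at $t\sim\log_2\abs{\Delta^{(0)}}$.
In type $A_k$ over $\Field_q$ this is $q\sim\frac12k^2\log_2k$ (Corollary~\ref{cor:typeA}).
The bound in (a) also covers the sphericity of all links, so most induced subcomplexes are homotopy Cohen--Macaulay.
It has a version for any fixed vertex density in place of $1/2$, and for integral homology the density may be as small as $C\log t/t$ (Theorem~\ref{thm:integral}).

The consequence for RACGs is the second part of the conjecture, with a polynomial bound on the thickness.

\begin{theorem*}[Theorem~\ref{thm:fibering}]
There is an absolute constant $C$ such that, for every finite $d$-dimensional building $\Delta$ of thickness at least $C(d+1)^2\log(2d+2)$, the group $W_\Delta'$ maps onto $\Z$ with kernel of type $\F_d$ but not $\FP_{d+1}$.
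\end{theorem*}

The arguments in \cite{SZ23} begin by finding whole apartments inside the random subcomplex.
Near the threshold there are typically none: an apartment of type $A_k$ has $2^{k+1}-2$ vertices, and there are only $q^{O(k^2)}$ apartments.
We instead add the vertices gradually and measure how fast the unwanted homology disappears.
Up to errors coming from smaller links, the homology of a link of rank $m$ decays at a rate of order $mt$.
Thus the links of large rank soon take care of themselves, and the last obstructions come from links of bounded rank, of which there are roughly as many as there are vertices.

Several of the ingredients have precedents.
Contracting along geodesics is a standard way to prove sphericity in buildings, see \cite{Sch13,BKW13}, and averaging over contractions is how Lubotzky--Meshulam--Mozes \cite{LMM16}, following Gromov, prove coboundary expansion.
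Our sampling inequality (Lemma~\ref{lem:sampling}) combines random sampling in matroids and polymatroids \cite{Kar98,CCV09} with a linear version of the counting of fragments in \cite{FKNP21,PP24}.
The passage from fields to $\Z$ by counting the relevant primes is due to Hoffman--Kahle--Paquette \cite{HKP17}.
The threshold itself resembles those for Linial--Meshulam complexes \cite{LM06,MW09,NP18} and for random subcomplexes of expanders \cite{DK12}.
In those models the top-dimensional faces are chosen independently, whereas here only the vertices are.

On the side of fibering, Kielak \cite{Kie20} and Fisher \cite{Fis24} characterized virtual fibering with kernel of type $\FP_m(\Q)$ by the vanishing of $L^2$-Betti numbers, for a class of groups containing the infinite RACGs.
The game of \cite{JNW21} has recently been applied to bipartite graphs by Jankiewicz--Miri \cite{JM26}, and by Italiano--Migliorini--Ng \cite{IMN26} to complexes whose vertices have been blown up to large simplices.
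We know of no previous improvement to the connectivity results of \cite{SZ23} for buildings.

Section~\ref{sec:buildings} fixes notation and collects some counting estimates.
Sections~\ref{sec:contracting} and~\ref{sec:spans} supply the geometric and the probabilistic input, which are combined in Section~\ref{sec:decay}.
Section~\ref{sec:integral} deals with integral homology and Section~\ref{sec:spherical} with fundamental groups, which completes the upper bound.
The lower bound is proved in Section~\ref{sec:sharp}, and the application to RACGs in Section~\ref{sec:apps}.

\section{Background on buildings}\label{sec:buildings}

Our general reference is \cite{AB08}.
Throughout, $\Delta$ is a finite building of dimension $d$, rank $n=d+1$ and thickness $t\ge3$, and $q=t-1$.
Its Weyl group $\Weyl$ has standard generators $r_i$ for $i\in I$, length function $l$ and longest element $w_0$.
We write $\Ch(\Delta)$ for the set of chambers, $V$ for the set of vertices, and $V_i$ for the set of vertices of type $i$.
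Simplices are viewed as subsets of $V$, the empty set is a simplex, and the letters $\sigma$ and $\tau$ always denote simplices.
The link $\Delta_\sigma$ of a simplex of cotype $J\subseteq I$ is a building with Weyl group $\Weyl_J$.
Its rank $n-\abs\sigma$ is the \emph{corank} of $\sigma$.

All pencils in $V_i$ have the same size $t_i=q_i+1$.
The number of chambers at Weyl distance $w$ from a given chamber is $q_w=q_{i_1}\cdots q_{i_k}$, where $r_{i_1}\cdots r_{i_k}$ is any reduced word for $w$.
Hence $\abs{\Ch(\Delta_\sigma)}=\sum_{w\in\Weyl_J}q_w$ depends only on the cotype $J$ of $\sigma$.
Adding one element to $J$ multiplies this sum by at least $t$, so
\begin{equation}\label{eq:chambers}
\abs{\Ch(\Delta_\sigma)}\ge t^{\abs{\tau\setminus\sigma}}\,\abs{\Ch(\Delta_\tau)}\qquad\text{for }\sigma\subseteq\tau.
\end{equation}

\begin{definition}[Block]
A \emph{block} is a subcomplex of the form $\Delta_\sigma$, where the cotype of $\sigma$ is non-empty and connected in the Coxeter diagram.
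\end{definition}

The link of any simplex other than a chamber is a join of blocks, one for each component of its cotype.
The blocks of rank $1$ are the pencils.
Many simplices can define the same block, and it will matter that we count each block only once.

\begin{lemma}\label{lem:counting}
There is an absolute constant $\alpha>0$ such that the following hold whenever $\Delta$ is irreducible.
\begin{enumerate}[(a)]
\item We have $t_i\le t^3$ for all $i$, and a block of rank $m$ has at most $t^{6m^2}$ chambers.
\item Some type $i$ satisfies $t_i=t$ and $\abs{V_i}\ge t^{\alpha n^2}$.
\item Each vertex lies in at most $t^{mn/\alpha}$ blocks of rank at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Feit--Higman theorem, the type of $\Delta$ is $A_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ or $I_2(8)$.
Types joined by a simple edge have equal parameters $q_i$.
There is at most one other edge, and by the inequalities of Higman and Haemers--Roos each of its two parameters is at most the cube of the other (see \cite[Section~1.7]{VM98} for these results).
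So $t_i\le t^3$.
In every type on the list, the longest element in rank $m$ has length at most $2m^2$.
A fixed reduced word for it contains a reduced subword for each element, so the number of chambers is at most $(\max_it_i)^{2m^2}$.
This proves (a).

For $n\le8$, part (b) follows from $\abs{V_i}\ge t$ and part (c) from (a).
So assume that $n>8$, and hence that the type is $A_n$, $C_n$ or $D_n$.
The number $\abs{V_i}$ is at least $q^{N_i}$, where $N_i$ is the difference between the lengths of the longest elements of $\Weyl$ and $\Weyl_{I\setminus\{i\}}$.
In the usual numbering, $N_i\ge n^2/4$ for $i=\lceil n/2\rceil$, and also for $i=n$ in type $C_n$.
One of these types has $t_i=t$, which gives (b).

For (c), let $J\subseteq I$ be connected, and let $\bar J$ consist of $J$ and its at most three neighbors in the diagram.
A block with set of types $J$ is a join factor of the link of a simplex of type $\bar J\setminus J$.
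So the number of such blocks containing $v$ is at most the number of simplices of type $\bar J$ containing $v$.
Choose the vertices of such a simplex one at a time, moving along the edges of the diagram.
If $j$ and $k$ are adjacent types, then the neighbors of type $k$ of a vertex of type $j$ are the points or the lines of a projective or polar space of rank at most $n$, so there are $t^{O(n)}$ of them.
For $\abs J\le m$ this leaves $t^{O(mn)}$ choices, and there are at most $2^n$ sets $J$.
\end{proof}

For a subcomplex $\Gamma\le\Delta$ and $S\subseteq V$, let $\Gamma[S]$ be the subcomplex of $\Gamma$ induced by those of its vertices that lie in $S$.
Put $\Gamma-S=\Gamma[V\setminus S]$.

\begin{definition}[Rich]
Let $\Bbbk$ be $\Z$ or a field.
A set $S\subseteq V$ is \emph{$\Bbbk$-rich} if $\widetilde H_k(\Delta_\sigma[S];\Bbbk)=0$ for all simplices $\sigma$ of $\Delta$ and all $k<d-\abs\sigma$.
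It is \emph{homotopically rich} if $\Delta_\sigma[S]$ is $(d-\abs\sigma)$-spherical for every $\sigma$ that is not a chamber.
\end{definition}

Here $\sigma$ need not be contained in $S$, as in the link conditions of \cite{MMV98}, and the empty complex has $\widetilde H_{-1}=\Bbbk$.
A set is $\Z$-rich if and only if it is $\Field_\ell$-rich for every prime $\ell$, and it is then rich over every field.
A set that is rich, in any of these senses, in each factor of a join is rich in the join.

\begin{notation}
When a field $\Field$ is understood, we put
\[
b_\sigma(S)=\sum_{k<d-\abs\sigma}\dim\widetilde H_k(\Delta_\sigma[S];\Field)\qquad\text{and}\qquad b(S)=b_\emptyset(S).
\]
\end{notation}

\section{Contracting towards a vertex}\label{sec:contracting}

For a vertex $x$, let $O_x$ be the set of vertices opposite to $x$.
They all have the same type.
Let $K_x$ be the set of vertices that lie in no chamber meeting $O_x$.
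For example, if $x$ is a hyperplane of a projective space, then $K_x$ consists of the subspaces contained in $x$.
We show that adding $K_x$ to a set of vertices kills all homology that does not come from links, and that $K_x$ is thinly spread when $x$ is random.

\begin{lemma}\label{lem:contract}
For all $X\subseteq V$ and $x\in V$ we have $b(X\cup K_x)=\sum_{y\in X\cap O_x}b_y(X)$.
\end{lemma}

\begin{proof}
Let $T=(X\cup K_x)\setminus O_x$, and note that $x\in K_x\subseteq T$.
We claim that $\Delta[T]$ is contractible.
It is a deformation retract of the set $U$ of points of $\Delta$ whose carrier has a vertex in $T$, so it suffices to contract $\Delta[T]$ inside $U$.
Give $\Delta$ its CAT(1) metric \cite[II.10A]{BH99}.
Every $z\in\Delta[T]$ has distance less than $\pi$ from $x$, so the geodesic $[z,x]$ is unique and varies continuously with $z$.
We must check that each point $z'\ne z$ of this geodesic lies in $U$.

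Choose an apartment $\Sigma$ containing $x$ and $z$, hence also $[z,x]$, and let $y$ be the vertex of $\Sigma$ opposite to $x$.
Since $y$ is not a vertex of the carrier of $z$, some wall of $\Sigma$ bounds an open hemisphere that contains $y$ but not $z$.
The other open hemisphere contains $x$, hence $z'$, hence some vertex $v$ of the carrier of $z'$.
In particular, no chamber of $\Sigma$ contains both $v$ and $y$.
Suppose that a chamber of $\Delta$ contained $v$ and some $y'\in O_x$.
Take an apartment $\Sigma'$ containing this chamber and $x$.
An isomorphism $\Sigma'\to\Sigma$ fixing $x$ and $v$ sends $y'$ to $y$, a contradiction.
So $v\in K_x$ and $z'\in U$, which proves the claim.

Now $\Delta[X\cup K_x]$ arises from $\Delta[T]$ by adding the vertices $y\in X\cap O_x$.
These are pairwise non-adjacent and have no neighbors in $K_x$.
Hence $\widetilde H_k(\Delta[X\cup K_x])\cong\bigoplus_y\widetilde H_{k-1}(\Delta_y[X])$ for all $k$.
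\end{proof}

For $i\in I$, let $x_i$ be a uniformly random vertex among those whose opposite vertices have type $i$.

\begin{lemma}\label{lem:spread}
\begin{enumerate}[(a)]
\item Let $i\in I$ be uniformly random and let $K=K_{x_i}$. If $n/q<p\le1$, then for every simplex $\sigma$ and every $v\in\sigma$,
\[
\E\bigl[\one_{v\in K}\,p^{1-\abs{K\cap\sigma}}\bigr]\le\frac1{nq}\Bigl(1-\frac n{pq}\Bigr)^{-2}.
\]
\item Fix $i$ and suppose that $q\ge2n$. Then $\Prob(v\in K_{x_i})\le2/q$ for every vertex $v$, and $\Prob(v\in K_{x_i})\le2n/q^2$ if $v\notin V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chamber $D$ containing $v$, and containing $\sigma$ in case (a).
We may take $x_i$ to be a vertex of a uniformly random chamber $D'$.
Identify an apartment containing $D$ and $D'$ with the Coxeter complex, with $D$ as the fundamental chamber, and write $D'=wD$.
The chamber of this apartment opposite to $D'$ is $uD$, where $u=ww_0$.
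Since $q_wq_u=q_{w_0}$, the probability of each value of $u$ is proportional to $1/q_u$.

Let $u_i$ be the shortest element of $u\Weyl_{I\setminus\{i\}}$.
Lengths add in the corresponding factorization of $u$, so $\Prob(u_i=a)$ is proportional to $1/q_a$ as $a$ runs over the shortest coset representatives.
One of these is $a=1$, and therefore $\Prob(u_i=a)\le q^{-l(a)}$.
If $a\ne1$ then every reduced word for $a$ ends in $r_i$, so $a$ occurs for only one $i$.

The chamber $u_iD$ has the same vertex of type $i$ as $uD$, and this vertex is opposite to $x_i$.
It also contains the vertex of type $j$ of $D$ whenever $r_j$ does not occur in $u_i$.
So that vertex can lie in $K_{x_i}$ only if $r_j$ occurs in $u_i$.
In particular $\abs{K_{x_i}\cap D}\le l(u_i)$.

Let $j$ be the type of $v$.
At most $kn^{k-1}$ words of length $k$ contain $r_j$, so the expectation in (a) is at most
\[
\frac1n\sum_{k\ge1}kn^{k-1}q^{-k}p^{1-k}=\frac1{nq}\Bigl(1-\frac n{pq}\Bigr)^{-2}.
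\]
There are $n^{k-1}$ words of length $k$ that end in $r_i$.
So the probability in (b) is at most $\sum_{k\ge1}n^{k-1}q^{-k}$, and the term $k=1$ can be omitted if $j\ne i$.
\end{proof}

\section{Random spans}\label{sec:spans}

A subset of $V$ is \emph{$p$-random} if it contains each vertex independently with probability $p$.
For $s\ge0$ we write $R_s$ for a $(1-e^{-s})$-random subset.
With this parametrization, the union of independent copies of $R_s$ and $R_{s'}$ is a copy of $R_{s+s'}$.

Let $H$ be a finite-dimensional vector space with a subspace $N_\sigma$ for each simplex $\sigma$.
For $S\subseteq V$ put
\[
N(S)=\sum_{\sigma\subseteq S}N_\sigma\qquad\text{and}\qquad c(S)=\dim H/N(S).
\]
The next lemma, which holds for any finite simplicial complex, says that $R_s$ soon spans nearly as well as any thinly spread random set.

\begin{lemma}[Sampling inequality]\label{lem:sampling}
Let $K$ be a random subset of $V$, let $s_0,\kappa>0$, and put $p_0=1-e^{-s_0}$.
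Suppose that $\E[\one_{v\in K}\,p_0^{1-\abs{K\cap\sigma}}]\le\kappa$ for every simplex $\sigma$ and every $v\in\sigma$.
Then for all $s\ge s_0$,
\[
\E\,c(R_s)\le\E\,c(K)+e^{-(s-s_0)/\kappa}\dim H.
\]
\end{lemma}

\begin{proof}
Let $R=R_s$ be independent of $K$, and put $p=1-e^{-s}$ and $\theta=(1-p)/p$.
For a non-empty simplex $\tau\subseteq S$ define
\[
\nu(S,\tau)=\dim\Bigl(N(S)\Big/\sum_{v\in\tau}N(S\setminus\{v\})\Bigr).
\]
The space $N(R\cup K)$ is the sum of the spaces $N(R\cup\tau)$ with $\tau\subseteq K\setminus R$.
Adding these to $N(R)$ in order of increasing $\abs\tau$, we find
\begin{equation}\label{eq:increments}
c(R)-c(K)\le c(R)-c(R\cup K)\le\sum_{\emptyset\ne\tau\subseteq K\setminus R}\nu(R\cup\tau,\tau).
\end{equation}
For fixed $\tau$, the substitution $R\mapsto R\cup\tau$ gives
\begin{equation}\label{eq:substitution}
\E\bigl[\one_{\tau\cap R=\emptyset}\,\nu(R\cup\tau,\tau)\bigr]=\theta^{\abs\tau}\,\E\bigl[\one_{\tau\subseteq R}\,\nu(R,\tau)\bigr].
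\end{equation}

Next we claim that for every set $S$ and every $v\in S$,
\begin{equation}\label{eq:fragments}
\sum_{v\in\tau\subseteq S}\theta^{\abs\tau}\,\Prob(\tau\subseteq K)\,\nu(S,\tau)\le\theta\kappa\,\nu(S,\{v\}).
\end{equation}
Choose a basis of $N(S)/N(S\setminus\{v\})$ represented by vectors $z_a\in N_{\sigma_a}$ with $v\in\sigma_a\subseteq S$.
If $\tau\not\subseteq\sigma_a$, then $z_a\in N(S\setminus\{v'\})$ for some $v'\in\tau$.
So for $\tau$ containing $v$, the number $\nu(S,\tau)$ is at most the number of indices $a$ with $\tau\subseteq\sigma_a$.
Each of the $\nu(S,\{v\})$ indices therefore contributes at most
\[
\sum_{v\in\tau\subseteq\sigma_a}\theta^{\abs\tau}\,\Prob(\tau\subseteq K)=\theta\,\E\bigl[\one_{v\in K}(1+\theta)^{\abs{K\cap\sigma_a}-1}\bigr]
\]
to the left side of \eqref{eq:fragments}.
Since $1+\theta=1/p\le1/p_0$, this is at most $\theta\kappa$, as claimed.

Put $f(s)=\E\,c(R_s)-\E\,c(K)$.
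Applying \eqref{eq:increments}, \eqref{eq:substitution}, \eqref{eq:fragments} and then \eqref{eq:substitution} again, we get
\begin{align*}
f(s)&\le\E\sum_{\emptyset\ne\tau\subseteq R}\theta^{\abs\tau}\,\Prob(\tau\subseteq K)\,\nu(R,\tau)\le\kappa\theta\,\E\sum_{v\in R}\nu(R,\{v\})\\
&=\kappa\,\E\sum_{v\notin R}\bigl(c(R)-c(R\cup\{v\})\bigr)=-\kappa f'(s).
\end{align*}
The last equality holds because each missing vertex enters $R_s$ at rate $1$.
Thus $e^{s/\kappa}f(s)$ is non-increasing for $s\ge s_0$, and $f(s_0)\le\dim H$.
\end{proof}

\section{Decay of Betti numbers}\label{sec:decay}

In this section the coefficients lie in a fixed field $\Field$.
We first express the effect of adding vertices in terms of spans, using the Gaussian elimination familiar from algebraic Morse theory \cite{Sko06}.

\begin{lemma}\label{lem:elimination}
For each $X\subseteq V$ there are a vector space $H$ of dimension $b(X)$ and subspaces $N_\tau\le H$ such that, for all $S\subseteq V$,
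\[
c(S)\le b(X\cup S)\le c(S)+\sum_{\emptyset\ne\tau\subseteq S\setminus X}b_\tau(X).
\]
\end{lemma}

\begin{proof}
Let $M$ be the augmented chain complex of $\Delta$.
For each simplex $\tau$ disjoint from $X$, let $M^\tau$ be spanned by the simplices $\sigma$ with $\sigma\setminus X=\tau$.
The decomposition $M=\bigoplus_\tau M^\tau$ into graded subspaces has the following properties.
\begin{enumerate}[(i)]
\item We have $\partial M^\tau\subseteq\bigoplus_{\tau'\subseteq\tau}M^{\tau'}$.
\item The component $\partial^\tau\colon M^\tau\to M^\tau$ of $\partial$ has homology $\widetilde H_{k-\abs\tau}(\Delta_\tau[X])$ in degree $k$.
\item The subcomplex $M(S)=\bigoplus_{\tau\subseteq S\setminus X}M^\tau$ has homology $\widetilde H_*(\Delta[X\cup S])$.
\end{enumerate}
Suppose that $\partial^\tau a\ne0$ for some homogeneous $a\in M^\tau$.
Pass to the quotient of $M$ by the acyclic subcomplex $A=\langle a,\partial a\rangle$.
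The quotient is the direct sum of the $M^{\tau'}$ with $\tau'\ne\tau$ and a graded complement of $\langle a,\partial^\tau a\rangle$ in $M^\tau$, which we take as the new $M^\tau$.
Consider the sum of the old summands over a family of simplices closed under taking faces.
It contains $A$ if the family contains $\tau$, and meets $A$ trivially otherwise.
In both cases it maps onto the corresponding sum of new summands by a quasi-isomorphism.
So (i) and (iii) persist.
So does (ii), because $(M^\tau,\partial^\tau)$ is replaced by its quotient by an acyclic subcomplex and the other $\partial^{\tau'}$ do not change.

Repeating this, we may assume that every $\partial^\tau$ is zero.
By (ii), the part $M^\tau_{<d}$ of $M^\tau$ in degrees less than $d$ then has dimension $b_\tau(X)$.
Put $H=M^\emptyset_{<d}$.
Let $N_\tau\le H$ be the projection of $\partial M^\tau$ to $M^\emptyset$, and let $N_\tau=0$ if $\tau$ meets $X$.
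The elements of $H$ are cycles, and those that bound in $M(S)$ lie in $N(S)$.
This gives the first inequality.
For the second, the homology of $M(S)$ in degrees less than $d$ embeds in $M(S)_{<d}/\partial M(S)$.
Dividing this space by the images of the $M^\tau_{<d}$ with $\emptyset\ne\tau\subseteq S\setminus X$ leaves $H/N(S)$.
\end{proof}

Applying the second inequality in each link gives the following, which we will use without further mention.

\begin{corollary}\label{cor:monotone}
If $b_\sigma(X)=0$ for all $\sigma$ of corank at most $m$, then the same is true of every set containing $X$.
In particular, supersets of $\Bbbk$-rich sets are $\Bbbk$-rich.\qed
\end{corollary}

\begin{lemma}\label{lem:round}
Suppose that $n\ge2$, that $50n\le t'\le t$ and that $h\ge50n/t'$.
Then for every $X\subseteq V$,
\[
\E\,b(X\cup R_h)\le e^{-3nt'h/5}\,b(X)+\sum_{\tau\ne\emptyset}b_\tau(X).
\]
\end{lemma}

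\begin{proof}
Take $H$ and the $N_\tau$ from Lemma~\ref{lem:elimination}, and $K$ from Lemma~\ref{lem:spread}(a).
By Lemmas~\ref{lem:elimination} and~\ref{lem:contract} we always have $c(K)\le b(X\cup K)\le\sum_{y\in X}b_y(X)$.
Put $s_0=h/5$ and $p_0=1-e^{-s_0}$.
Then $1/p_0\le1+1/s_0\le1+t'/(10n)$ and $q\ge0.99\,t'$, so
\[
\frac n{p_0q}\le\frac{0.02+0.1}{0.99}<\frac18.
\]
As $0.99\cdot(7/8)^2>3/4$, Lemma~\ref{lem:spread}(a) shows that Lemma~\ref{lem:sampling} applies with $1/\kappa=3nt'/4$.
It yields
\[
\E\,c(R_h)\le e^{-3nt'h/5}\,b(X)+\sum_{y\in X}b_y(X).
\]
Now use the second inequality of Lemma~\ref{lem:elimination}, whose error term involves only simplices disjoint from $X$.
\end{proof}

\begin{proposition}\label{prop:decay}
Suppose that $t\ge50n$ and $s\ge50n/t$.
Let $\rho\ge1$ be an integer and let $X\subseteq V$.
Assume that either
\begin{enumerate}[(a)]
\item $\rho=1$ and $X=\emptyset$, or
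\item $b_\sigma(X)=0$ for all $\sigma$ of corank less than $2\rho$.
\end{enumerate}
Then $X\cup R_s$ fails to be $\Field$-rich with probability at most $e^{102\rho n^2}\,\abs{\Ch(\Delta)}\,e^{-\rho st}$.
\end{proposition}

\begin{proof}
Write $s=j_0h$, with $j_0$ an integer and $50n\le th\le100n$.
Put $\gamma=e^{-\rho th}$, $\lambda=e^{102\rho n}$ and $A=3^n\abs{\Ch(\Delta)}$, and note that $\lambda\gamma\ge2^{n+1}$.
For $0\le k\le d$ let
\[
B_k(j)=\sum_{\abs\sigma=k}\E\,b_\sigma(X\cup R_{jh}).
\]
We claim that $B_k(j)\le\lambda^{d-k}A\gamma^j$.
This holds for $j=0$, since $A$ bounds the number of pairs consisting of a simplex and a simplex of its link.
It also holds whenever $n-k<2\rho$.
Indeed, in case (b) we then have $B_k(j)=0$, and in case (a) we have $k=d$ and a pencil misses $R_{jh}$ with probability at most $\gamma^j$.

Now let $n-k\ge2\rho$.
Condition on $R_{jh}$, and apply Lemma~\ref{lem:round} with $t'=t$ to each link of rank $n-k$.
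The factor in that lemma is at most $\gamma^{6/5}\le\gamma/2$.
By induction on $j$,
\[
B_k(j+1)\le\frac\gamma2B_k(j)+\sum_{m=k+1}^d\binom mkB_m(j)\le\Bigl(\frac\gamma2+\frac{2^n}\lambda\Bigr)\lambda^{d-k}A\gamma^j\le\lambda^{d-k}A\gamma^{j+1}.
\]
This proves the claim.
The probability in question is at most $\sum_kB_k(j_0)\le n\lambda^dAe^{-\rho st}$, and $n3^n\le\lambda$.
\end{proof}

\section{Integral homology}\label{sec:integral}

We pass from fields to $\Z$ by the method of \cite{HKP17}.

\begin{lemma}\label{lem:primes}
If $X$ is $\Q$-rich and $R$ is a random subset of $V$, then
\[
\Prob(X\cup R\text{ is not $\Z$-rich})\le\abs{\Ch(\Delta)}^6\,\sup_{\ell\text{ prime}}\Prob(X\cup R\text{ is not $\Field_\ell$-rich}).
\]
\end{lemma}

\begin{proof}
Let $F$ be the number of simplices of $\Delta$, so that $n\le F\le2^n\abs{\Ch(\Delta)}\le\abs{\Ch(\Delta)}^2$.
For each $\sigma$, choose a non-zero minor of maximal size in the matrix of the total boundary map of $\Delta_\sigma[X]$.
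By Hadamard's inequality its absolute value is at most $n^{F/2}$, so it has at most $F^2$ prime divisors.
If $\ell$ divides none of these minors, then all the boundary maps have the same rank over $\Field_\ell$ as over $\Q$, and so $X$ and $X\cup R$ are $\Field_\ell$-rich.
At most $F^3$ primes remain.
\end{proof}

\begin{theorem}[Most subsets are rich]\label{thm:integral}
For every $\eps\in(0,1)$ there is a constant $C$ such that the following holds for every finite building $\Delta$ of thickness $t\ge3$.
If $C\log t/t\le p\le1-\eps$ and $S\subseteq V$ is $p$-random, then
\[
\Prob(S\text{ is not $\Z$-rich})\le\sum_{v\in V}(1-p)^{(1-\eps)t_v}.
\]
\end{theorem}

\begin{proof}
The hypothesis passes to join factors and the right side is additive over them, so we may assume that $\Delta$ is irreducible.
We may also assume that the right side is less than $1$.
Write $1-p=e^{-s}$.
Then Lemma~\ref{lem:counting}(a) and (b) give
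\begin{equation}\label{eq:sizes}
\alpha n^2\log t\le st\qquad\text{and}\qquad\abs{\Ch(\Delta)}\le e^{6st/\alpha}.
\end{equation}
Asymptotic notation will refer to $C\to\infty$ with $\eps$ fixed, uniformly in $\Delta$ and $p$.
We have $t\ge C$, $st\ge C\log t$ and $s=O(1)$.
So \eqref{eq:sizes} shows that both $n^2$ and $n\log t$ are $o(st)$, and hence $o(t)$.

Put $\delta=\eps/4$ and $u=(1-2\delta)s$, and fix an integer $\rho$ with $\rho\delta\ge42/\alpha+3$.
Write $S=X\cup R'\cup R''$, where the three sets are independent copies of $R_u$, $R_{\delta s}$ and $R_{\delta s}$.

\emph{Blocks of small rank.}
Let $\Gamma$ be a block of rank $m<2\rho$ and thickness $t_\Gamma$, and put $A=e^{102m^2}\abs{\Ch(\Gamma)}=t^{O(1)}$.
By Proposition~\ref{prop:decay}(a), for every field $\Field$ and every $a\ge0$, the set $R_a$ fails to be $\Field$-rich in $\Gamma$ with probability at most $Ae^{-at_\Gamma}$.
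(For $a<50m/t_\Gamma$ this bound exceeds $1$.)
Write $X$ as a union of $k=\lceil1/\delta\rceil$ independent copies of $R_{u/k}$, and reveal them in order.
The probability that their union first becomes $\Q$-rich in $\Gamma$ at step $j$ is at most $Ae^{-(j-1)ut_\Gamma/k}$.
Given the first $j$ copies in this event, Lemma~\ref{lem:primes} shows that $X$ fails to be $\Z$-rich in $\Gamma$ with probability at most $A^7e^{-(k-j)ut_\Gamma/k}$.
Summing over $j$, and allowing for $X$ not to be $\Q$-rich at all, we obtain
\[
\Prob(X\text{ is not $\Z$-rich in }\Gamma)\le(k+1)A^8e^{-(1-\delta)ut_\Gamma}\le t^{O(1)}e^{-(1-3\delta)st_\Gamma}.
\]
Assign to $\Gamma$ one of its vertices $v$ with $t_v=t_\Gamma$.
By Lemma~\ref{lem:counting}(c), each vertex is used at most $t^{O(n)}=e^{o(st)}$ times.
So $X$ is $\Z$-rich in all blocks of rank less than $2\rho$, except with probability at most
\[
e^{o(st)}\sum_ve^{-(1-3\delta)st_v}\le\frac12\sum_ve^{-(1-\eps)st_v}.
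\]

\emph{The remaining links.}
Fix an $X$ that is $\Z$-rich in all these blocks.
Taking joins, we see that it satisfies hypothesis (b) of Proposition~\ref{prop:decay} over every field.
Apply the proposition to $X$ and $R'$ over $\Q$.
If $X\cup R'$ is $\Q$-rich, apply it again to $X\cup R'$ and $R''$ over the fields $\Field_\ell$, and use Lemma~\ref{lem:primes}.
By \eqref{eq:sizes}, $S$ fails to be $\Z$-rich with probability at most
\[
2e^{102\rho n^2}\abs{\Ch(\Delta)}^7e^{-\rho\delta st}\le e^{o(st)-3st}\le\tfrac12e^{-st}.
\]
This is at most half of the asserted bound, because $t_v=t$ for some $v$.
\end{proof}

\section{Random subcomplexes are spherical}\label{sec:spherical}

\subsection{Reduction to rank three}

\begin{lemma}\label{lem:rank-three}
Suppose that $S$ is $\Z$-rich and that $\Gamma[S]$ is simply connected for every block $\Gamma$ of rank $3$.
Then $\Delta_\sigma[S]$ is simply connected for every $\sigma$ of corank at least $3$.
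\end{lemma}

\begin{proof}
We prove this for every $Y\supseteq S$ in place of $S$, by induction on the corank.
All such $Y$ are $\Z$-rich.
Let $\sigma$ have corank $3$.
If $\Delta_\sigma$ is not a block, then $\Delta_\sigma[Y]$ is the join of a connected complex and a non-empty complex, and so is simply connected.
If it is a block, add the vertices of $Y\setminus S$ one at a time.
Each step cones off a connected subcomplex, which preserves simple connectivity.

If the corank is at least $4$, then by induction adding a vertex of $\Delta_\sigma$ to $Y$ cones off a simply connected subcomplex, and does not change the fundamental group.
After adding all the vertices we reach $\Delta_\sigma$, which is simply connected by the Solomon--Tits theorem.
\end{proof}

\subsection{Filling loops}

A block of rank $3$ has type $A_3$ or $C_3$.
It is therefore the flag complex of the points, lines and planes of a projective or polar space \cite{Tit74}.
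In the next lemma all implied constants are absolute.

\begin{lemma}\label{lem:avoid}
There is an absolute constant $D_0$ such that the following holds for all large $t$.
Let $\Gamma$ be a block of rank $3$, and let $B$ be a set of at most $t^{5/4}$ vertices such that each pencil of $\Gamma$ has at least $\sqrt t$ vertices outside $B$.
Then any two vertices of $\Gamma-B$ are joined in $\Gamma-B$ by an edge path of length at most $D_0$.
Moreover, every closed edge path of length at most $2D_0+1$ in $\Gamma-B$ is nullhomotopic in a subcomplex of $\Gamma-B$ with $O(1)$ vertices.
\end{lemma}

\begin{proof}
\emph{Links.}
Let $y$ be any vertex of $\Gamma$, and let $B'$ consist of $B$ and at most $t^{1/3}$ further vertices.
We claim that the graph $\Gamma_y-B'$ has diameter at most $10$.
The link $\Gamma_y$ is a generalized $m$-gon with $m\le4$, and each of its vertices has at least $\sqrt t-t^{1/3}$ neighbors outside $B'$.
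If $m=2$ the claim is clear, so let $m\ge3$.
It suffices to join two vertices $u,u'\notin B'$ of the same type $i$ by a path of length at most $2m$.

Choose $x=x_i$ at random in $\Gamma_y$.
There are at least $q^2$ choices, so Lemma~\ref{lem:spread}(b) and Markov's inequality show that, with probability $1-o(1)$,
\[
x\notin B',\qquad u,u'\notin K_x\qquad\text{and}\qquad\abs{K_x\cap B'}\le t^{1/3}.
\]
Fix such an $x$.
It is opposite to $u$, so through each neighbor of $u$ there is a path of length $m$ from $u$ to $x$.
These paths are disjoint apart from their ends, and all their vertices after the first two lie in $K_x$.
As $\sqrt t>2t^{1/3}$, one of them avoids $B'$.
The same holds for $u'$, and the claim follows.

\emph{Paths.}
Two distinct vertices of $\Gamma-B$ are joined, in an apartment of $\Gamma$, by a path $v_0,\dots,v_k$ with $k=O(1)$.
Choose $u_j\notin B$ in the pencil of the edge $\{v_{j-1},v_j\}$.
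Then $v_0$ is adjacent to $u_1$ and $v_k$ to $u_k$, and the claim joins $u_j$ to $u_{j+1}$ in $\Gamma_{v_j}-B$.
This provides $D_0$.

\emph{Loops.}
Let $\gamma$ be a closed edge path of length at most $2D_0+1$ in $\Gamma-B$.
If $y$ is a vertex of $\gamma$, we may replace the two edges at $y$ by a path of length at most $10$ in $\Gamma_y-B$.
This is a homotopy across the cone with apex $y$ over the new path.
Doing so for every line on $\gamma$, we may assume that $\gamma$ has length $O(1)$ and alternates between points and planes.

Choose $x$ at random among the vertices of $\Gamma$ that are opposite to points.
Thus $x$ is a plane in type $A_3$ and a point in type $C_3$.
Let $\Pi$ be the set of points that are not opposite to $x$, that is, the points of the plane $x$, respectively the points equal or collinear to $x$.
Then $K_x$ consists of the points, lines and planes contained in $\Pi$.
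Any other line meets $\Pi$ in a point, and any other plane meets it in a line.
By Lemma~\ref{lem:spread}(b) again, we can fix $x\notin B$ so that no point on $\gamma$ lies in $\Pi$, and so that $K_x\cap B$ contains no lines, no planes and at most $t^{1/3}$ points.

For each point $y$ on $\gamma$, let $B_y$ consist of $B$ and the lines through $y$ that contain a point of $\Pi\cap B$.
There are at most $t^{1/3}$ such lines.
So we can replace the two edges at $y$ by a path of length at most $10$ in $\Gamma_y-B_y$.
The vertices $U$ of the resulting loop are lines and planes that are not contained in $\Pi$, and by construction none of the vertices $U\cap\Pi$ lies in $B$.
The map $U\mapsto U\cap\Pi$ preserves inclusion and satisfies $U\cap\Pi\subseteq U$, so it homotopes the loop to a loop of points and lines in $\Pi$.
In type $A_3$ this loop lies in the star of $x$.
In type $C_3$ we move it into the star of $x$ by the map $U\mapsto\langle U,x\rangle$, whose values are $x$ or lines and planes in $\Pi$, and so avoid $B$.
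Altogether we have used $O(1)$ vertices.
\end{proof}

\begin{corollary}\label{cor:loops}
Fix $a>0$.
Let $\Gamma$ be a block of rank $3$, and suppose that $X$ contains at least $\sqrt t$ vertices of each pencil of $\Gamma$.
Then, as $t\to\infty$, the complex $\Gamma[X\cup R_a]$ fails to be simply connected with probability at most $\abs V^{O(1)}\exp(-\Omega(t^{5/4}))$, where the implied constants depend only on $a$.
\end{corollary}

\begin{proof}
Fix a closed edge path $\gamma$ in $\Gamma$ of length at most $2D_0+1$, and let $X'$ consist of $X$ and the vertices of $\gamma$.
We construct pairwise disjoint, possibly empty, sets $F_1,F_2,\ldots\subseteq V\setminus X'$ of size $O(1)$ such that $\gamma$ is nullhomotopic in each $\Gamma[X'\cup F_j]$.
To obtain the next set, apply Lemma~\ref{lem:avoid} with $B$ the union of the previous ones.
This can be done $\Omega(t^{5/4})$ times.
The events $F_j\subseteq R_a$ are independent and have probability $\Omega(1)$.
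So $\gamma$ is nullhomotopic in $\Gamma[X'\cup R_a]$, except with probability $\exp(-\Omega(t^{5/4}))$.
In the same way, and with the same bound, two given vertices $u,u'$ of $\Gamma$ are joined by a path of length at most $D_0$ in $\Gamma[X\cup\{u,u'\}\cup R_a]$.

There are at most $\abs V^{O(1)}$ loops and pairs to consider.
If none of the exceptional events occurs, then $\Gamma[X\cup R_a]$ has diameter at most $D_0$.
Its fundamental group is then generated by loops of length at most $2D_0+1$, and these are all nullhomotopic.
\end{proof}

\subsection{The upper bound}

\begin{theorem}[Most subcomplexes are spherical]\label{thm:main}
For all $p,\eps\in(0,1)$ there is a constant $C$ such that the following holds for every finite building $\Delta$ of thickness $t\ge C$.
If $S\subseteq V$ is $p$-random, then
\[
\Prob(S\text{ is not homotopically rich})\le\sum_{v\in V}(1-p)^{(1-\eps)t_v}.
\]
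In particular, this bounds the probability that $\Delta[S]$ is not $d$-spherical.
\end{theorem}

\begin{proof}
As before, we may assume that $\Delta$ is irreducible and that the right side is less than $1$.
Write $1-p=e^{-s}$ and let $t\to\infty$.
By \eqref{eq:sizes} we have $n=o(\sqrt t)$ and $\abs V=e^{O(t)}$.
Put $u=(1-\eps/2)s$ and $Z=\sum_ve^{-ut_v}$.
Write $S=X\cup R$, where $X$ and $R$ are independent copies of $R_u$ and $R_{\eps s/2}$, and consider the following events.
\begin{enumerate}
\item The set $S$ is $\Z$-rich.
\item Every pencil has at least $\sqrt t$ vertices in $X$.
\item For every block $\Gamma$ of rank $3$, the complex $\Gamma[S]$ is simply connected.
\end{enumerate}
By Theorem~\ref{thm:integral}, applied with $\min(\eps/2,1-p)$ in place of $\eps$, event (1) fails with probability at most $Z$.
A pencil of size $t_v\le t^3$ violates (2) with probability at most
\[
\sum_{j<\sqrt t}\binom{t_v}je^{-u(t_v-j)}\le e^{o(t)}e^{-ut_v}.
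\]
Each vertex lies in $t^{O(n)}=e^{o(t)}$ pencils by Lemma~\ref{lem:counting}(c), so (2) fails with probability at most $e^{o(t)}Z$.
There are $e^{O(t)}$ blocks, so by Corollary~\ref{cor:loops} the probability that (2) holds and (3) fails is $\exp(-\Omega(t^{5/4}))$.
The asserted bound is at least $e^{\eps st/2}Z$, and $Z\ge e^{-st}$.
For large $t$ it therefore exceeds the sum of the three failure probabilities.

Suppose that (1), (2) and (3) hold, and let $k=d-\abs\sigma\ge0$.
By Lemma~\ref{lem:rank-three} and the Hurewicz theorem, $\Delta_\sigma[S]$ is $(k-1)$-connected.
By (1), every simplex of $\Delta$ other than a chamber can be extended by a vertex of $S$, so $\Delta_\sigma[S]$ has dimension $k$.
By (2), each of its $(k-1)$-simplices lies in at least $\sqrt t>k+1$ of its $k$-simplices.
So it has more $k$-simplices than $(k-1)$-simplices, and its $k$th reduced homology is non-zero.
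Hence it is $k$-spherical.
\end{proof}

The next corollary contains \cite[Conjectures~8.10 and~8.11]{SZ23}.

\begin{corollary}\label{cor:conjecture}
For every $\eps\in(0,1)$ there is a constant $C$ such that, if $t\ge Cn^2\log(2n)$, then the proportion of induced subcomplexes of $\Delta$ that are not $d$-spherical is at most $2^{-(1-\eps)t}$.
\end{corollary}

\begin{proof}
The set $V_i$ lies in an irreducible join factor of thickness at most $t_i$, so $\abs{V_i}\le t_i^{6n^2}$ by Lemma~\ref{lem:counting}(a).
By Theorem~\ref{thm:main} with $p=1/2$, the proportion is at most $\sum_it_i^{6n^2}2^{-(1-\eps/2)t_i}$.
For $C$ large, $t_i\ge Cn^2\log(2n)$ implies $nt_i^{6n^2}\le2^{\eps t_i/2}$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The obstruction to sphericity is a panel that lies in a cycle but whose pencil misses $S$.

\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1)$ there is a constant $C$ with the following property.
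Let $d\ge1$, let $p<1$ satisfy $pt\ge Cn\log t$, and let $S\subseteq V$ be $p$-random.
Then $\widetilde H_{d-1}(\Delta[S];\Q)\ne0$ with probability at least $\frac12(1-p)^t$.
If $\sum_v(1-p)^{(1+\eps)t_v}\ge1$, then this probability is at least $1-\eps$.
\end{theorem}

\begin{proof}
Asymptotic notation refers to $C\to\infty$.
Fix a type $i$ and let $Y=\Delta[S\setminus V_i]$.
Let $F$ and $F'$ be the numbers of simplices of $Y$ with $d$ and with $d-1$ vertices.
Then $\mu=\E F=p^d\abs{\Ch(\Delta)}/t_i$.
A simplex of cotype $\{i,j\}$ lies in at least $t$ panels of cotype $i$, so $\E F'\le\mu d/(pt)=o(\mu)$.
Let $P$ and $P'$ be independent, uniformly random panels of cotype $i$.
By \eqref{eq:chambers}, a given simplex $\tau$ lies in $P'$ with probability at most $t^{-\abs\tau}$.
Therefore
\[
\frac{\E F^2}{\mu^2}=\E\,p^{-\abs{P\cap P'}}\le\E\sum_{\tau\subseteq P\cap P'}p^{-\abs\tau}\le\Bigl(1+\frac1{pt}\Bigr)^d=1+o(1).
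\]
By the inequalities of Chebyshev and Markov, $F-F'\ge\mu/2$ with probability $1-o(1)$.
Condition on a complex $Y$ with this property.

Call a panel \emph{active} if it lies in the support of a reduced $(d-1)$-cycle of $Y$.
These cycles form a space of dimension at least $F-F'$, so at least $\mu/2$ panels are active.
If the pencil of an active panel misses $S$, then that panel lies in no chamber of $\Delta[S]$, and a cycle through it is not a boundary.
Since $S\cap V_i$ is independent of $Y$, this happens for a given active panel with probability $(1-p)^{t_i}$.
Choosing $i$ with $t_i=t$ proves the first assertion.

For the second, choose $i$ with $\abs{V_i}(1-p)^{(1+\eps)t_i}\ge1/n$.
Each vertex of type $i$ lies in $\abs{\Ch(\Delta)}/\abs{V_i}$ chambers, so a pencil in $V_i$ meets the pencils of at most $t_i\abs{\Ch(\Delta)}/\abs{V_i}$ panels.
We can thus greedily select at least $p^d\abs{V_i}/(2t_i^2)$ active panels with pairwise disjoint pencils.
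The probability that all of these pencils meet $S$ is at most $e^{-\eta}$, where
\[
\eta=\frac{p^d\abs{V_i}(1-p)^{t_i}}{2t_i^2}\ge\frac{p^de^{\eps pt_i}}{2nt_i^2}\ge\frac12\,t_i^{\,\eps Cn-n-2}.
\]
In the last step we used $pt_i\ge Cn\log t_i$, $p\ge1/t_i$ and $n\le t_i$.
So $\eta\to\infty$, which finishes the proof.
\end{proof}

\begin{corollary}\label{cor:typeA}
Fix $\eps>0$, let $k\to\infty$, and let $\Delta$ be the building of type $A_k$ over $\Field_q$, where $q$ depends on $k$.
The proportion of induced subcomplexes of $\Delta$ that are $(k-1)$-spherical tends to $1$ if $q\ge(\frac12+\eps)k^2\log_2k$.
It tends to $0$ if $k(\log k)^2\le q\le(\frac12-\eps)k^2\log_2k$.
\end{corollary}

\begin{proof}
Here $t_v=q+1$ for all $v$, and $\log_2\abs V=(1+o(1))\frac{k^2}4\log_2q$ uniformly in $q$.
The function $q/\log_2q$ is increasing for $q\ge3$, and at $q=ak^2\log_2k$ it is asymptotic to $ak^2/2$.
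So $t/\log_2\abs V$ is at least $1+2\eps-o(1)$ in the first case and at most $1-2\eps+o(1)$ in the second.
Also $t/(k\log t)\to\infty$ in both cases.
Now apply Theorems~\ref{thm:main} and~\ref{thm:lower} with $p=1/2$ and an arbitrarily small error parameter.
\end{proof}

\section{Applications}\label{sec:apps}

The link to RACGs is the following criterion.

\begin{cit}[{\cite[Lemma~3.11]{SZ23}}]\label{cit:SZ}
Let $L$ be a finite $d$-dimensional flag complex whose $1$-skeleton has chromatic number $\chi$.
Among the induced subcomplexes of $L$, let $\varphi_1$ be the proportion that are not $(d-1)$-connected, and let $\varphi_2$ be the proportion with $\widetilde H_d=0$.
If $\varphi_1+\varphi_2<2^{-\chi-1}$, then $W_L'$ maps onto $\Z$ with kernel of type $\F_d$ but not $\FP_{d+1}$.
\end{cit}

We can now prove \cite[Conjecture~10.3]{SZ23}.

\begin{theorem}\label{thm:fibering}
There is an absolute constant $C$ such that, for every finite $d$-dimensional building $\Delta$ of thickness at least $C(d+1)^2\log(2d+2)$, the group $W_\Delta'$ maps onto $\Z$ with kernel of type $\F_d$ but not $\FP_{d+1}$.
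\end{theorem}

\begin{proof}
Buildings are flag complexes, and coloring the vertices by type shows that $\chi=n$.
By Corollary~\ref{cor:conjecture} with $\eps=1/2$, each of $\varphi_1$ and $\varphi_2$ is at most $2^{-t/2}$.
For $C$ large this is less than $2^{-n-2}$, so Citation~\ref{cit:SZ} applies.
\end{proof}

By Corollary~\ref{cor:typeA}, the order $d^2\log d$ of the thickness in Corollary~\ref{cor:conjecture} cannot be lowered.
We do not claim this for Theorem~\ref{thm:fibering}, since fibering does not require most induced subcomplexes to be spherical.
In particular, we do not know whether some thickness independent of $d$ already makes $W_\Delta$ virtually algebraically $\F_d$-fiber.

\begin{thebibliography}{FKNP21}

\bibitem[AB08]{AB08} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BH99]{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

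\bibitem[BKW13]{BKW13} K.-U.~Bux, R.~K\"ohl and S.~Witzel, \emph{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the rank theorem}, Ann. of Math. 177 (2013).

\bibitem[CCV09]{CCV09} G.~C\u{a}linescu, C.~Chekuri and J.~Vondr\'ak, \emph{Disjoint bases in a polymatroid}, Random Structures Algorithms 35 (2009).

\bibitem[DK12]{DK12} D.~Dotterrer and M.~Kahle, \emph{Coboundary expanders}, J. Topol. Anal. 4 (2012).

\bibitem[Fis24]{Fis24} S.~P.~Fisher, \emph{Improved algebraic fibrings}, Compos. Math. 160 (2024).

\bibitem[FKNP21]{FKNP21} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021).

\bibitem[HKP17]{HKP17} C.~Hoffman, M.~Kahle and E.~Paquette, \emph{The threshold for integer homology in random $d$-complexes}, Discrete Comput. Geom. 57 (2017).

\bibitem[IMN26]{IMN26} G.~Italiano, M.~Migliorini and A.~Ng, \emph{Improved algebraic fibrations of high-dimensional hyperbolic groups}, arXiv:2606.05091.

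\bibitem[JM26]{JM26} K.~Jankiewicz and S.~Miri, \emph{Algebraic fiberings of right-angled Coxeter groups on bipartite cone graphs}, arXiv:2610.37641.

\bibitem[JNW21]{JNW21} K.~Jankiewicz, S.~Norin and D.~T.~Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu 20 (2021).

\bibitem[Kar98]{Kar98} D.~R.~Karger, \emph{Random sampling and greedy sparsification for matroid optimization problems}, Math. Programming 82 (1998).

\bibitem[Kie20]{Kie20} D.~Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. 33 (2020).

\bibitem[LM06]{LM06} N.~Linial and R.~Meshulam, \emph{Homological connectivity of random $2$-complexes}, Combinatorica 26 (2006).

\bibitem[LMM16]{LMM16} A.~Lubotzky, R.~Meshulam and S.~Mozes, \emph{Expansion of building-like complexes}, Groups Geom. Dyn. 10 (2016).

\bibitem[MMV98]{MMV98} J.~Meier, H.~Meinert and L.~VanWyk, \emph{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups}, Comment. Math. Helv. 73 (1998).

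\bibitem[MW09]{MW09} R.~Meshulam and N.~Wallach, \emph{Homological connectivity of random $k$-dimensional complexes}, Random Structures Algorithms 34 (2009).

\bibitem[NP18]{NP18} A.~Newman and E.~Paquette, \emph{The integer homology threshold in $Y_d(n,p)$}, arXiv:1808.10647.

\bibitem[PP24]{PP24} J.~Park and H.~T.~Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. 37 (2024).

\bibitem[Sch13]{Sch13} B.~Schulz, \emph{Spherical subcomplexes of spherical buildings}, Geom. Topol. 17 (2013).

\bibitem[Sk\"o06]{Sko06} E.~Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[SZ23]{SZ23} E.~Schesler and M.~C.~B.~Zaremsky, \emph{Random subcomplexes of finite buildings, and fibering of commutator subgroups of right-angled Coxeter groups}, J. Topol. 16 (2023). Statement numbers refer to arXiv:2107.10958.

\bibitem[Tit74]{Tit74} J.~Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

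\bibitem[VM98]{VM98} H.~Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
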